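\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A short proof that random necklaces require fewer cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two thieves can always share an open necklace with $2m$ beads of each
of $t$ types fairly after making at most $t$ cuts. For a random necklace,
fixed $t\ge2$ and large $m$, Alon, Elboim, Pach and Tardos found the order
of the probability that exactly $s$ cuts are needed. It is
$m^{s-(t+1)/2}$ for $s<(t+1)/2$, it is $1/\log m$ for $s=(t+1)/2$, and it
is constant for $(t+1)/2<s\le t$.

We give a short proof of their theorem. One second moment computation
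yields the lower bound in all three ranges, and the logarithmic upper
bound comes from counting the values of a sum of independent random
walks. The only tools beyond elementary probability are Stirling's
formula and Doob's maximal inequality.
\vspace{0.2cm}

\noindent
{\bf AMS Subject classification:} 05D40, 60C05\\
{\bf Keywords:} necklace splitting, second moment method, maximal inequality
\end{abstract}

\section{Introduction}

Consider an open necklace with $km$ beads of each of $t$ types, and $k$
thieves who wish to cut it into intervals and hand these out so that
everybody gets $m$ beads of every type. Such a partition is called
\emph{fair}. Alon~\cite{Al} proved that $(k-1)t$ cuts always suffice.
The case of two thieves is due to Goldberg and West~\cite{GW}; see
also~\cite{AW}.

Alon, Elboim, Pach and Tardos~\cite{AEPT} asked what happens when the
beads are strung in a uniformly random order. Let $X(k,t,m)$ be the
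smallest number of cuts in a fair partition of this random necklace.
Their main theorem is the following.

\begin{theo}[\cite{AEPT}]\label{main}
Fix integers $t\ge2$ and $1\le s\le t$, and let $m\to\infty$.
\begin{enumerate}
\item[(1)] If $s<\frac{t+1}2$, then
$\PP\big(X(2,t,m)=s\big)=\Theta\big(m^{s-\frac{t+1}2}\big)$.
\item[(2)] If $s=\frac{t+1}2$, then
$\PP\big(X(2,t,m)=s\big)=\Theta(1/\log m)$.
\item[(3)] If $s>\frac{t+1}2$, then
$\PP\big(X(2,t,m)=s\big)=\Theta(1)$.
\end{enumerate}
\end{theo}

The assumption $t\ge2$ is implicit in~\cite{AEPT}: for $t=1$ the number
of cuts is always $1$, so this case has to be excluded from part~(2).

The original proof, which is the only one we know of, has two long steps.
For part~(3), it builds a second distribution on necklaces by planting
beads, repeats the moment computations for that distribution, and bounds
its density with respect to the uniform one. For the upper bound in
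part~(2), it extends an argument of Lawler~\cite{La} on intersections of
random walks. This takes a coupling, a lexicographic last-visit
decomposition, and a concentration estimate for a random Green function,
which in turn rests on a local limit theorem and a multivariate
Berry--Esseen theorem.

Here we replace both steps by shorter arguments. For the lower bounds,
let $Y$ count suitable fair partitions with $s$ cuts. We apply the
Cauchy--Schwarz inequality to $Y$ on the event that fewer cuts do not
suffice. This event then enters only a first moment, so no planted
distribution is needed and the three ranges of $s$ are treated together.
For the upper bound in part~(2), we let each cut move in a window of
length $\ell$. There are $O(\ell^{s-1})$ moves that keep the two shares
equal in size, but on average they have only $O(\ell^{s-1}/\log\ell)$
different effects on the bead counts. A union bound over the effects
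therefore gains the required logarithm.

Several ingredients are borrowed. From~\cite{AEPT} we keep the use of the
first two moments, central partitions, the walks attached to well
separated cuts, and the observation that a surplus of type $i$ in the
$i$th of $s$ intervals forces a cut there. The bound on the number of
effects uses a standard method from the theory of multiparameter
processes, which compares hitting probabilities with second moments by
means of Cairoli's inequality~\cite{Ca}. See Khoshnevisan and
Shi~\cite{KS} and, for sums of random walks, Khoshnevisan and
Xiao~\cite{KX} and Asselah, Okada, Schapira and Sousi~\cite{AOSS}.
Comparisons of this kind go back to Fitzsimmons and Salisbury~\cite{FS}.
We prove everything that we need from these sources.

Section~\ref{sec:proof} begins with two counting estimates. The lower
bounds are proved in Subsections~\ref{ss:second} and~\ref{ss:lemma}, and
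the logarithmic upper bound in Subsection~\ref{ss:walks}.
Section~\ref{sec:remarks} contains a few remarks.

\section{Two thieves and fixed $t$: Proof of Theorem~\ref{main}}
\label{sec:proof}

Put
$$n=2tm,\qquad d=\frac{t-1}2,\qquad \gamma=s-\frac{t+1}2=s-1-d.$$
We assume that $m$ is large. Implied constants depend only on $t$, unless
a subscript says otherwise. We write $e_1,\dots,e_t$ for the unit vectors
of $\ZZ^t$, $\one$ for their sum, and $\|\cdot\|$ for the maximum norm.
We use Doob's inequality in the following form
\cite[Section~4.4]{Du}: every square integrable martingale
$M_0,\dots,M_b$ satisfies $\EE(\max_r M_r^2)\le4\,\EE(M_b^2)$.

It is convenient to give the beads in positions $1,2,\dots$ independent,
uniformly distributed types, and to let the first $n$ of them form the
necklace. The \emph{content} of a finite set $B$ of positions is the
vector $c(B)\in\ZZ^t$ whose coordinate $c_i(B)$ counts the beads of type
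$i$ in $B$. A partition of $[n]=\{1,\dots,n\}$ into two shares is fair if
both have content $m\one$. Let $X$ be the smallest number of cuts in a
fair partition, with $X=\infty$ if there is none. The event $X=s$ implies
$c([n])=2m\one$, and given the latter event the necklace is uniform.
Hence, by Claim~\ref{local} below,
\begin{equation}\label{transfer}
\PP\big(X(2,t,m)=s\big)=\frac{\PP(X=s)}{\PP\big(c([n])=2m\one\big)}
=\Theta(m^d)\,\PP(X=s).
\end{equation}
Let $\rho(q)$ be the probability that two given disjoint sets of $q$
positions have the same content; in particular, $\rho(0)=1$.

\begin{claim}\label{local}
Let $|B|=q\ge1$, and let $v\in\ZZ^t$ have nonnegative coordinates with
sum $q$. Then $\PP(c(B)=v)=O(q^{-d})$. If
$\|v-\frac qt\one\|\le A\sqrt q$, then $\PP(c(B)=v)=\Omega_A(q^{-d})$.
Moreover, $\rho(q)=\Theta(q^{-d})$.
\end{claim}

\begin{proof}
Suppose first that $\|v-\frac qt\one\|\le A\sqrt q$. We may take $q$
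large in terms of $A$ and $t$. By Stirling's formula,
$$\PP(c(B)=v)=\frac{q!\,t^{-q}}{v_1!\cdots v_t!}=\Theta(q^{-d})\,e^{-D},
\qquad D=\sum_i v_i\log\frac{tv_i}q .$$
The inequalities $1-1/\lambda\le\log\lambda\le\lambda-1$ give
$0\le D\le\frac tq\sum_i(v_i-q/t)^2\le t^2A^2$, which proves both bounds
for such $v$. The upper bound extends to all $v$, as the multinomial
coefficient is largest when the $v_i$ differ by at most one. Finally,
$\rho(q)=\sum_v\PP(c(B)=v)^2$ is at most $\max_v\PP(c(B)=v)$, and there
are $\Omega(q^d)$ vectors with $\|v-\frac qt\one\|\le\sqrt q$, each
contributing $\Omega(q^{-2d})$ to this sum.
\end{proof}

A \emph{cut vector} is an integer vector $x$ with
$0\le x_1<\dots<x_s<n$. It describes the partition that cuts after the
positions $x_j$ and gives the intervals to the two thieves alternately.
The share of the first thief is
$H_x=(0,x_1]\cup(x_2,x_3]\cup\cdots$. We call $x$ \emph{fair} if this
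partition is fair, and \emph{balanced} if $|H_x|=tm$. Note that
$$|H_x|-|H_y|=\sigma(x-y),\qquad\text{where}\quad
\sigma(u)=u_1-u_2+u_3-\cdots\pm u_s.$$
Thus there are $O(m^{s-1})$ balanced vectors, and by Claim~\ref{local}
each is fair with probability $\Theta(m^{-2d})$. If $X=s$, then one of
them is fair, so $\PP(X=s)=O(m^{\gamma-d})$. By \eqref{transfer}, this is
the upper bound in part~(1). The upper bound in part~(3) is trivial.

For $s=1$ there is just one balanced vector, and $X=1$ exactly when it is
fair, so the theorem holds in this case. From now on, $s\ge2$.

For $u\in\ZZ^s$ let $\delta(u)=\frac12\sum_j|u_j|$. Let $\Lambda(L)$ be
the set of all $u\in\ZZ^s$ with $\sigma(u)=0$ and $\delta(u)\le L$, and
let $\Lambda^+(L)$ consist of those with nonnegative coordinates. The
three cases of the theorem come from the next estimate.

\begin{claim}\label{sum}
Let $g(L)$ be $1$, $\log L$ or $L^\gamma$ according as $\gamma<0$,
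$\gamma=0$ or $\gamma>0$. For $L\ge2$, both
$\sum_{u\in\Lambda(L)}\rho(\delta(u))$ and
$\sum_{u\in\Lambda^+(L)}\rho(\delta(u))$ are $\Theta(g(L))$.
\end{claim}

\begin{proof}
Suppose that $\sigma(u)=0$ and $\delta(u)=q>0$. The negative and the
nonnegative terms of the sum $\sigma(u)$ form two nonempty groups, and in
each group the absolute values add up to $q$. Given the groups, $u$ is
determined by $s-2$ of these absolute values, so there are $O(q^{s-2})$
such vectors. Conversely, for every integer $q\ge1$ there are
$\Omega(q^{s-2})$ nonnegative solutions of
$u_1+u_3+\cdots=u_2+u_4+\cdots=q$. By Claim~\ref{local}, both sums have
the order of $\sum_{1\le q\le L}q^{s-2-d}=\sum_{1\le q\le L}q^{\gamma-1}$.
\end{proof}

\subsection{The second moment method}\label{ss:second}

We now prove all three lower bounds. Divide $[n]$ into consecutive
intervals $I_1,\dots,I_s$ whose lengths differ by at most one. A balanced
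vector $x$ is \emph{central} if its $j$th cut lies in the middle third of
$I_j$ for every $j$. There are $\Theta(m^{s-1})$ central vectors. Indeed,
cutting every $I_j$ in the middle gives shares of size $tm+O(1)$, and we
can move each of the first $s-1$ cuts by up to $n/(10s^2)$ positions and
then balance the shares with the last cut.

The following lemma says that a fair central partition is optimal with
probability bounded away from zero. It is proved in the next subsection.

\begin{lemma}\label{optimal}
For every central $x$, we have
$\PP(x\text{ is fair and }X=s)=\Omega(m^{-2d})$.
\end{lemma}

Let $Y$ be the number of fair central vectors. If $x$ and $y$ are
central, then the symmetric difference of $H_x$ and $H_y$ consists of the
$s$ disjoint intervals between $x_j$ and $y_j$. Hence $H_x\setminus H_y$
and $H_y\setminus H_x$ both have size $q=\delta(x-y)\le tm/3$. For $x$
and $y$ to be fair, these two sets must have the same content $v$. In
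addition, $H_x\cap H_y$ and $[n]\setminus(H_x\cup H_y)$, each of size
$tm-q$, must have content $m\one-v$. The four sets are disjoint, so
Claim~\ref{local} gives
$$\PP(x\text{ and }y\text{ are fair})\le\rho(\delta(x-y))\cdot O(m^{-2d}).$$
Since $x-y\in\Lambda(tm)$, Claim~\ref{sum} yields
$\EE(Y^2)=O(m^{s-1-2d}g(m))=O(m^{\gamma-d}g(m))$. On the other hand,
$\EE(Y1_{\{X=s\}})=\Omega(m^{\gamma-d})$ by Lemma~\ref{optimal}. By the
Cauchy--Schwarz inequality,
$$\PP(X=s)\ge\frac{\big(\EE(Y1_{\{X=s\}})\big)^2}{\EE(Y^2)}
=\Omega\Big(\frac{m^{\gamma-d}}{g(m)}\Big).$$
By \eqref{transfer}, $\PP(X(2,t,m)=s)=\Omega(m^\gamma/g(m))$. This is the
lower bound in each of the parts (1), (2) and (3).\hfill$\Box$

\subsection{Proof of Lemma~\ref{optimal}}\label{ss:lemma}

We need a standard maximal inequality for sampling without replacement.

\begin{claim}\label{bridge}
Arrange $L\ge1$ beads, $pL$ of which are marked, in a uniformly random
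order. If the first $r$ beads include $pr+D_r$ marked ones, then
$\EE(\max_rD_r^2)\le4L$.
\end{claim}

\begin{proof}
Given the first $r<L$ beads, the next one is marked with probability
$p-D_r/(L-r)$. It follows that $D_r/(L-r)$, $0\le r<L$, is a martingale.
Let $b=\lfloor L/2\rfloor$. The hypergeometric variance $\EE(D_b^2)$ is
at most $b/4$, so by Doob's inequality
$$\EE\Big(\max_{r\le b}D_r^2\Big)\le\frac{4L^2}{(L-b)^2}\,\EE(D_b^2)\le2L.$$
Reading the beads from the other end gives the same bound for $r>b$.
\end{proof}

Fix a central $x$. Its cuts split each $I_j$ into two \emph{pieces} of
length $\Theta(m)$, one for each thief. Let $A>1$ be a constant to be
chosen below. For a piece $J\subset I_j$ define the target
$$\tau(J)=\frac{|J|}t\,\one+A\sqrt m\,\big(se_j-(e_1+\dots+e_s)\big),$$
which makes sense because $s\le t$. The coordinates of $\tau(J)$ add up
to $|J|$, and the targets of the $s$ pieces of either thief add up to
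$m\one$. Let $\mathcal E$ be the event that $x$ is fair and
$\|c(J)-\tau(J)\|\le\sqrt m$ for all $2s$ pieces $J$.

For each of the $2s-2$ pieces outside $I_s$, there are $\Omega(m^d)$
possible contents within distance $\sqrt m/s$ of its target. Once these
are chosen, there is a unique choice of contents for the two pieces in
$I_s$ that makes $x$ fair, and these contents are within $\sqrt m$ of
their targets. By Claim~\ref{local}, each resulting list of $2s$ contents
has probability $\Omega_A(m^{-2sd})$. Therefore
\begin{equation}\label{event}
\PP(\mathcal E)=\Omega_A(m^{-2d}).
\end{equation}

Condition on any list of contents for which $\mathcal E$ holds. The order
of the beads inside each piece is still uniform. Apply
Claim~\ref{bridge} and Markov's inequality to every piece and every type.
We obtain a constant $C$, depending on $t$ but \emph{not} on $A$, such
that with conditional probability at least $1/2$,
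\begin{equation}\label{even}
c_i(K)\le\frac{c_i(J)}{|J|}\,|K|+C\sqrt m
\end{equation}
for all types $i$, all pieces $J$ and all intervals $K\subseteq J$. Set
$A=6sC+2$. In view of \eqref{event}, it remains to show that $\mathcal E$
and \eqref{even} rule out a fair partition with fewer than $s$ cuts.

Such a partition leaves some $I_i$ uncut, so the share $H$ of one of the
thieves is disjoint from $I_i$. By $\mathcal E$, every piece $J$ outside
$I_i$ satisfies
$$\frac{c_i(J)}{|J|}\le\frac1t-\frac{(A-1)\sqrt m}n.$$
The set $H$ has $tm=n/2$ elements and is a disjoint union of at most $3s$
subintervals of such pieces. Summing \eqref{even} over them, we get
$$c_i(H)\le m-\frac{A-1}2\sqrt m+3sC\sqrt m<m.$$
So the partition is not fair, and the lemma follows.\hfill$\Box$

\subsection{Random walks}\label{ss:walks}

Only the upper bound in part~(2) is left. In this subsection $\gamma=0$,
so $d=s-1$ and $g(L)=\log L$.

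\begin{prop}\label{range}
Let $W_1,\dots,W_s$ be independent random walks in $\ZZ^t$, where
$t=2s-1\ge3$, that start at the origin and have steps uniform in
$\{e_1,\dots,e_t\}$. Put
$W(r)=\sum_{j=1}^s(-1)^{j-1}W_j(r_j)$. For integers $\ell\ge2$ and $h$,
let
$$R=\big\{W(r):\ r\in\{0,\dots,\ell\}^s,\ \sigma(r)=h\big\}.$$
Then $\EE|R|=O(\ell^{s-1}/\log\ell)$, uniformly in $h$.
\end{prop}

For $s=2$ this is the classical bound of Dvoretzky and
Erd\H{o}s~\cite{DE} on the range of a planar walk. We apply the
proposition before proving it.

\subsubsection{Proof of the upper bound in part (2)}

Let $\ell=\lfloor\sqrt m\rfloor$. By \eqref{transfer}, it is enough to
show that a fair cut vector exists with probability $O(m^{-d}/\log m)$.

Consider first the balanced vectors with two cuts less than $\ell$ apart.
A balanced vector is determined by the lengths of its $s+1$ intervals,
and one length for each thief may be omitted. The short interval need not
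be an omitted one, since its owner has another interval. So there are
$O(\ell m^{s-2})$ such vectors, and the probability that one of them is
fair is $O(\ell m^{s-2-2d})=O(m^{-d-1/2})$.

For any other balanced $x$, round each $x_j$ down to a multiple $a_j$ of
$\ell$. Then $a$ is a cut vector and $x=a+r$, where
$r\in\{0,\dots,\ell\}^s$ and $\sigma(r)=tm-|H_a|$. In particular,
$|H_a|$ is within $s\ell$ of $tm$. This leaves $O(1)$ choices for $a_s$
given $a_1,\dots,a_{s-1}$, so $O((m/\ell)^{s-1})$ vectors $a$ arise.

Fix one of them, and expose the beads in the $s$ disjoint windows
$(a_j,a_j+\ell]$. (The last window may extend past position $n$, which
does no harm.) They determine independent walks
$W_j(r_j)=c((a_j,a_j+r_j])$, $0\le r_j\le\ell$, and hence the set $R$ of
Proposition~\ref{range} with $h=tm-|H_a|$. For a cut vector $x=a+r$ we
have $c(H_x)=c(H_a)+W(r)$. Thus, if some fair $x$ rounds to $a$, then
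$$c(H_a)=m\one-z\quad\text{and}\quad c([n]\setminus H_a)=m\one+z
\qquad\text{for some }z\in R.$$
For a given $z$, this prescribes the contents of the unexposed parts of
$H_a$ and $[n]\setminus H_a$. Both parts have $tm+O(\ell)$ elements, so
by Claim~\ref{local} the conditional probability is $O(m^{-2d})$. Summing
over $z\in R$, taking expectations, and then summing over $a$, we obtain
the bound
$$O\Big(\Big(\frac m\ell\Big)^{s-1}\cdot\frac{\ell^{s-1}}{\log\ell}
\cdot m^{-2d}\Big)=O\Big(\frac{m^{-d}}{\log m}\Big),$$
as required.\hfill$\Box$

\subsubsection{Proof of Proposition~\ref{range}}

Run each walk for $2\ell$ steps. For $r\in\{0,\dots,2\ell\}^s$, let
$\mathcal F_r$ be the sigma-algebra generated by the first $r_j$ steps of
$W_j$, for all $j$. Every nonnegative function $Z$ of the walks satisfies
Cairoli's inequality
\begin{equation}\label{cairoli}
\EE\Big(\max_r\,\EE(Z\mid\mathcal F_r)^2\Big)\le4^s\,\EE(Z^2).
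\end{equation}
To see this, let $T^j_b$ be the operator that averages over the steps of
$W_j$ after the $b$th, keeping all other steps fixed. For each $j$, the
sequence $T^j_bZ$, $0\le b\le2\ell$, is a martingale ending at $Z$. By
Doob's inequality, the operator $T^j_*Z=\max_bT^j_bZ$ therefore increases
second moments by a factor of at most $4$. Since the walks are
independent and averaging preserves inequalities,
$$\EE(Z\mid\mathcal F_r)=T^1_{r_1}\cdots T^s_{r_s}Z\le T^1_*\cdots T^s_*Z
\qquad\text{for all }r,$$
and \eqref{cairoli} follows.

Let $Q=\{r\in\{0,\dots,2\ell\}^s:\sigma(r)=h\}$, so that
$|Q|=O(\ell^{s-1})$. For $z\in\ZZ^t$, let $Y_z$ be the number of
$r\in Q$ with $W(r)=z$. If $r$ and $r+u$ both lie in $Q$, then
$\sigma(u)=0$, and so $W(r+u)-W(r)$ is a sum of $\delta(u)$ steps minus
a sum of $\delta(u)$ other steps. It vanishes with probability
$\rho(\delta(u))$. By Claim~\ref{sum},
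\begin{equation}\label{energy}
\sum_z\EE(Y_z^2)=\sum_{r,r'\in Q}\PP\big(W(r)=W(r')\big)
\le|Q|\sum_{u\in\Lambda(s\ell)}\rho(\delta(u))=O(\ell^{s-1}\log\ell).
\end{equation}

Now fix $r\in Q\cap\{0,\dots,\ell\}^s$. Every $u\in\Lambda^+(\ell)$ has
$0\le u_j\le\delta(u)\le\ell$ for all $j$. Hence $r+u\in Q$, and
$W(r+u)-W(r)$ is independent of $\mathcal F_r$. On the event $W(r)=z$,
which belongs to $\mathcal F_r$, Claim~\ref{sum} thus gives
$$\EE(Y_z\mid\mathcal F_r)\ge\sum_{u\in\Lambda^+(\ell)}\rho(\delta(u))
\ge\beta\log\ell,$$
where $\beta>0$ depends only on $t$. Consequently,
$\max_r\EE(Y_z\mid\mathcal F_r)\ge\beta\log\ell$ whenever $z\in R$. By
Markov's inequality, \eqref{cairoli} and \eqref{energy},
$$\EE|R|=\sum_z\PP(z\in R)\le\frac{4^s}{(\beta\log\ell)^2}\sum_z\EE(Y_z^2)
=O\Big(\frac{\ell^{s-1}}{\log\ell}\Big).$$
This proves the proposition, and with it Theorem~\ref{main}.\hfill$\Box$

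\section{Concluding remarks and open problems}\label{sec:remarks}

\begin{itemize}
\item
The proof presents the three parts of the theorem as the single formula
$$\PP\big(X(2,t,m)=s\big)=\Theta\big(m^\gamma/g(m)\big).$$
Up to constant factors, the numerator is the expected number of fair
central partitions of the uniform necklace. The denominator is the sum in
Claim~\ref{sum}, which measures the tendency of fair partitions to occur
in clusters.
\item
The Cauchy--Schwarz and Doob inequalities both lose constant factors, so
the argument gives only orders of magnitude. It does not decide whether
the probabilities in part~(3) converge as $m\to\infty$, or whether the
probability in part~(2) is asymptotic to a constant multiple of
$1/\log m$. It would be interesting to identify these limits if they
exist.
\end{itemize}

\end{document}
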